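# A short proof of the Liouville classification of metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björn, Björn and Shanmugalingam classified metric measure spaces by their Liouville properties for $p$-harmonic and quasiharmonic functions. They also characterized the failure of the finite-energy Liouville property by the existence of two well-separated $p$-hyperbolic sequences. We prove both results, under the original hypotheses, using one test function, one minimization and three explicit exponential weights. The only result we need from nonlinear potential theory is that minimizers have continuous representatives.

## 1. The theorems

Throughout, $1<p<\infty$ and $X$ is an unbounded, proper, connected metric space. It carries a complete Borel measure $\mu$ that is positive and finite on balls, is locally doubling, and supports a local $p$-Poincaré inequality. These are exactly the hypotheses of [6].

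Fix $x_0\in X$ and put $B_r=B(x_0,r)$ and $K=\overline{B_1}$. We write $\|f\|_E$ for the norm in $L^p(E,\mu)$, and $\|f\|=\|f\|_X$.

**Functions.** Curves are compact, rectifiable and, unless stated otherwise, nonconstant. A Borel function $g\ge0$ is an *upper gradient* of $u:X\to\mathbb R$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every curve $\gamma$ with endpoints $x,y$. For a *weak upper gradient*, a curve family of $p$-modulus zero may be excluded.

Let $D=D^p(X)$ be the space of measurable functions of *finite energy*, that is, with an upper gradient in $L^p$. Let $N=N^{1,p}(X)=D\cap L^p$. Each $u\in N_{\rm loc}$ has a minimal weak upper gradient $g_u$.

A function $u\in N_{\rm loc}$ is a *quasiminimizer* if, for some $Q\ge1$,

$$
\int_{\{\varphi\ne0\}}g_u^p\,d\mu\le Q\int_{\{\varphi\ne0\}}g_{u+\varphi}^p\,d\mu\qquad\text{for all }\varphi\in N. \tag{1}
$$

It is a *minimizer* if $Q=1$. Continuous quasiminimizers are called *quasiharmonic*, and continuous minimizers are called *$p$-harmonic*.

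We write $X\in O_{HP}$, $O_{HB}$, $O_{HD}$ or $O_{HBD}$ if every $p$-harmonic function on $X$ that is, respectively, positive, bounded, of finite energy, or bounded and of finite energy, is constant. The classes $O_{QP},O_{QB},O_{QD},O_{QBD}$ are defined in the same way with quasiharmonic functions. The dependence on $p$ is suppressed.

**Hyperbolicity.** A Borel function $\rho\ge0$ is *admissible* for a pair of sets $(E,F)$ if $\int_\gamma\rho\,ds\ge1$ for every curve from $E$ to $F$. The $p$-modulus of this curve family is
$$\operatorname{Mod}(E,F)=\inf\{\|\rho\|^p:\rho\text{ is admissible for }(E,F)\}.$$

A *hyperbolic sequence* is a decreasing sequence of closed sets $F_n$ such that every ball misses some $F_n$ and
$$\lim_{n\to\infty}\operatorname{Mod}(K,F_n)>0 .$$
These moduli are nonincreasing in $n$. The space is *hyperbolic* if $\{X\setminus B_n\}$ is a hyperbolic sequence. Otherwise we write $X\in O_{\rm par}$.

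A *chain* is a decreasing sequence in which $F_n$ is a component of $X\setminus B(z,R_n)$, for some $z$ and some $R_n\uparrow\infty$. Two chains define the same *end* if each member of either chain contains a member of the other. An end is *hyperbolic* if its chains are hyperbolic sequences.

**Theorem A.** *For every $1<p<\infty$,*

$$
\begin{matrix}
&&O_{HP}&\subsetneq&O_{HB}&\subsetneq&O_{HBD}&=&O_{HD}\\
&&\cup&&\cup&&\|&&\|\\
O_{\rm par}&\subsetneq&O_{QP}&\subsetneq&O_{QB}&\subsetneq&O_{QBD}&=&O_{QD},
\end{matrix}
$$

*where $\cup$ means that the lower class is contained in the upper one. Moreover, $O_{QB}\setminus O_{HP}\neq\varnothing$.*

**Theorem B.** *The following are equivalent.*

- (a) *There is a nonconstant bounded $p$-harmonic function of finite energy on $X$.*
- (b) *There is a nonconstant quasiharmonic function of finite energy on $X$.*
- (c) *There are hyperbolic sequences $\{F_n\}$ and $\{G_n\}$ with $F_1\cap G_1=\varnothing$ and $\operatorname{Mod}(F_1,G_1)<\infty$.*

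*These conditions hold if $X$ has two hyperbolic ends. They imply that $X$ is hyperbolic and that $D\ne N+\mathbb R$.*

Together, these statements contain all three main results of [6], namely Theorems 1.2, 1.3 and 1.4 there.

## 2. Previous work and what is new

For Riemannian manifolds, the classification by $p$-harmonic functions is due to Sario, Nakai, Wang and Chung [17] for $p=2$, and to Holopainen [12] for general $p$. For antecedents of Theorem B on manifolds and graphs, see Grigor'yan [8], Holopainen [13] and Puls [16].

On metric spaces the results are due to Björn, Björn and Shanmugalingam [6]. Theorem A includes two additions, neither of which we claim as a new statement.

- The inclusion $O_{\rm par}\subset O_{QP}$ was recently proved, by an elementary argument, by Björn and Björn [4].
- The strictness of $O_{HB}\subset O_{HBD}$ is stated in [6] only for $p=2$. For general $p$ it can be deduced from results on hyperbolic space in [7] and [14].

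To my knowledge, [6] contains the only previous proof of the full classification and of Theorem B. **What is new here is the proof.** We prove the single cycle (a)⇒(b)⇒(c)⇒(a), so the equality of the four finite-energy classes needs no separate argument. The steps compare as follows.

| Step | Used in [6] | Used here |
|---|---|---|
| Finding hyperbolic sequences | Perron solutions on unbounded parabolic sets [10]; comparison and strong maximum principles | One test function |
| Constructing a $p$-harmonic function | Dirichlet problems on unbounded sets [9]; equicontinuity; Harnack's convergence principle | One minimization, then continuity of the minimizer |
| Showing it is nonconstant | Weak Harnack inequality; reflexivity of $N^{1,p}$ [1] | The cutoff estimate that also proves minimality |
| $O_{HBD}=O_{QD}$ | A second exhaustion argument | Part of the cycle |
| Strict inclusions | Harnack's inequality for quasiminimizers; results from [5] and [17] | Three direct computations |

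Several ingredients are borrowed. Summing functions of small energy to get one that tends to infinity is the classical idea behind Evans and Khas'minskii potentials; see [18] and the proof of [10, Theorem 7.5]. Minimizing energy with prescribed behaviour at infinity is the idea behind the Royden decomposition. The choice of level sets in (c), the deductions of the last two sentences of Theorem B, and the use of weighted lines as examples follow [6]. A hyperbolic weighted half-line appears in [4].

## 3. Tools

We use the elementary calculus of upper gradients [2, Chapters 1–2], which requires neither doubling nor a Poincaré inequality.

The spaces $D$, $N$ and $N_{\rm loc}$ are vector lattices. Almost everywhere,
$$g_{u+v}\le g_u+g_v,\qquad g_{uv}\le|u|g_v+|v|g_u,\qquad g_u=g_v\ \text{ on }\{u=v\},$$
and $g_u\le L$ if $u$ is $L$-Lipschitz. The third property is called *locality*. It allows us to replace $\{\varphi\ne0\}$ in (1) by any larger measurable set. Changing a function on a set of Sobolev capacity zero does not change its weak upper gradients. In particular, nothing is lost by using only real-valued test functions.

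For $u\in D$, the number $\|g_u\|$ is the infimum of $\|g\|$ over all upper gradients $g$ of $u$. Hence

$$
\operatorname{Mod}(E,F)\le a^{-p}\|g_u\|^p\quad\text{if }|u(x)-u(y)|\ge a>0\text{ for all }x\in E,\ y\in F. \tag{2}
$$

*Fuglede's lemma* says that if $g_j\to g$ in $L^p$, then along a subsequence $\int_\gamma g_j\,ds\to\int_\gamma g\,ds$ for all curves outside a family of $p$-modulus zero.

Doubling and the Poincaré inequality enter only through the following two facts.

**(P)** *If $u\in N_{\rm loc}$ and $g_u=0$ a.e., then $u$ is a.e. constant.*

Indeed, the Poincaré inequality makes $u$ a.e. constant near each point, and $X$ is connected.

**(R)** *Every minimizer can be changed on a set of capacity zero, hence of measure zero, so that it becomes $p$-harmonic.*

This is the interior regularity theorem of Kinnunen and Shanmugalingam [15]; see [3, Section 10] for local hypotheses. It is a purely local result, also used in [6]. We invoke it once, because $p$-harmonic functions are continuous by definition.

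We also recall the standard construction of a function from a density.

**Lemma 1.** *Let $E\neq\varnothing$ be closed and let $0\le\sigma\in L^p$ be Borel. There is a Borel function $\rho\in L^p$ with $\rho\ge\sigma$ such that*
$$h(x)=\inf\Big\{\int_\gamma\rho\,ds:\ \gamma\text{ is a possibly constant curve from }E\text{ to }x\Big\}\in[0,\infty]$$
*is Borel. It satisfies $h=0$ on $E$ and*

$$
h(y)\le h(x)+\int_\gamma\rho\,ds\quad\text{for every curve }\gamma\text{ joining }x\text{ and }y. \tag{3}
$$

*In particular, $\rho$ is an upper gradient of $\min\{h,k\}$ for every $k>0$.*

*Proof.* By the Vitali–Carathéodory theorem [11, Section 4.2], $\sigma$ has a lower semicontinuous majorant $\rho\in L^p$. Then $\int_\gamma\rho\,ds$ is lower semicontinuous under uniform convergence of curves. Since $X$ is proper, the Arzelà–Ascoli theorem shows that the infimum restricted to curves of length at most $L$ is lower semicontinuous in $x$. The function $h$ is the infimum of these functions over $L\in\mathbb N$, so it is Borel. Concatenating curves gives (3). ∎

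## 4. Level sets are hyperbolic

**Proposition 2.** *Let $u$ be quasiharmonic, and suppose that $u$ has finite energy or is bounded above. If $\inf u<t<\sup u$, then $F_n=\{u\ge t\}\setminus B_n$ is a hyperbolic sequence.*

*Proof.* We may take $t=0$. The sets $F_n$ are closed and decreasing, and $F_n$ misses $B_n$. Suppose that $\operatorname{Mod}(K,F_n)\to0$.

Choose $2\le n_1<n_2<\cdots$ and functions $\rho_j$ admissible for $(K,F_{n_j})$ with $\|\rho_j\|\le2^{-j}$. Apply Lemma 1 with $E=K$ and $\sigma=\sum_j\rho_j$. Since the $F_n$ decrease,
$$h\ge j\quad\text{on }F_{n_j}.$$

Moreover, $h<\infty$ a.e. Indeed, by (3), every curve from $\{h<\infty\}$ to $\{h=\infty\}$ has $\int_\gamma\rho\,ds=\infty$. So $\varepsilon\rho$ is an upper gradient of $\chi_{\{h=\infty\}}$ for every $\varepsilon>0$. By (P), this characteristic function is a.e. constant, and it vanishes on $K$.

For $k\in\mathbb N$ put
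$$h_k=\min\{h/k,\,k\},\qquad \varphi_k=\big(\min\{u,k\}-h_k\big)_+ .$$
Then $g_{h_k}\le\rho/k$. The function $\varphi_k\in N_{\rm loc}$ vanishes on $\{u\le0\}$. It also vanishes on $F_{n_{k^2}}$, where $h_k=k$. Thus it has compact support and belongs to $N$.

On $\{\varphi_k>0\}$ we have $u-\varphi_k=(u-k)_++h_k$. Testing (1) with $-\varphi_k$ and using locality gives
$$\|g_u\|_{\{\varphi_k>0\}}\le Q^{1/p}\Big(\|g_u\|_{\{u>k\}}+\frac{\|\rho\|}{k}\Big).$$
Under either hypothesis on $u$, the right side tends to $0$ as $k\to\infty$.

If $u(x)>0$ and $h(x)<\infty$, then $\varphi_k(x)>0$ for all large $k$. By Fatou's lemma, $g_u=0$ a.e. on $\{u>0\}$. Hence $g_{u_+}=0$ a.e., and $u_+$ is constant by (P) and continuity. This contradicts $\inf u<0<\sup u$. ∎

## 5. Two hyperbolic sequences give a $p$-harmonic function

**Proposition 3.** *Condition* (c) *of Theorem B implies condition* (a).

*Proof.* Let
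$$\mathcal A=\{v\in D:\ \text{for some }n,\ v=0\text{ on }F_n\text{ and }v=1\text{ on }G_n\},\qquad m=\inf_{v\in\mathcal A}\|g_v\|.$$
The set $\mathcal A$ is convex. It is nonempty: Lemma 1, with $E=F_1$ and $\sigma\in L^p$ admissible for $(F_1,G_1)$, gives $\min\{h,1\}\in\mathcal A$. Since the two sequences leave every ball, any function in $D$ that agrees with a member of $\mathcal A$ outside a ball also belongs to $\mathcal A$.

*Step 1: a limit function.* Take a minimizing sequence $v_j\in\mathcal A$. By truncation we may assume $0\le v_j\le1$. Let $\nu$ be a finite measure with the same null sets as $\mu$. The pairs $(v_j,g_{v_j})$ are bounded in $L^p(\nu)\times L^p(\mu)$. By weak compactness and Mazur's lemma, suitable convex combinations of their tails converge in norm.

Passing to a subsequence, we obtain $w_j\in\mathcal A$ with weak upper gradients $g_j$ such that
$$0\le w_j\le1,\qquad w_j\text{ converges a.e.},\qquad g_j\to g\text{ in }L^p(\mu),\qquad\|g\|\le m,$$
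and such that the conclusion of Fuglede's lemma holds. Define $u=\limsup_j w_j$ at every point. Outside a family of modulus zero, every curve $\gamma$ with endpoints $x,y$ satisfies
$$|u(x)-u(y)|\le\limsup_j|w_j(x)-w_j(y)|\le\int_\gamma g\,ds .$$
Thus $u\in D$, $0\le u\le1$ and $\|g_u\|\le m$.

*Step 2: a cutoff estimate.* We claim the following.

> $(*)$ If $f\in D$, $f-u\in L^p$ and $\varepsilon>0$, then some $v\in\mathcal A$ satisfies $v=f$ on $K$ and $\|g_v\|\le\|g_f\|+\varepsilon$.

Take $R$ with $K\subset B_R$, and put
$$\psi=\min\{1,(d(\cdot,x_0)-R)_+\},\qquad f_j=f+\psi\,(w_j-f).$$
The product rule gives
$$g_{f_j}\le g_f+(g_j+g_f)\chi_{X\setminus B_R}+|w_j-f|\,\chi_{B_{R+1}\setminus B_R}.$$
So $f_j\in D$. Also $f_j=f$ on $K$ and $f_j=w_j$ outside $B_{R+1}$, whence $f_j\in\mathcal A$.

By bounded convergence, $w_j\to u$ in $L^p(B_{R+1})$. Therefore
$$\limsup_j\|g_{f_j}\|\le\|g_f\|+\big\|\,g+g_f+|u-f|\,\big\|_{X\setminus B_R}.$$
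The last term is less than $\varepsilon$ for large $R$. This proves $(*)$.

*Step 3: $u$ is a minimizer.* For $\varphi\in N$, apply $(*)$ to $f=u+\varphi$ and let $\varepsilon\to0$. We get
$$\|g_u\|\le m\le\|g_{u+\varphi}\|.$$
Take $p$th powers and subtract the common finite integral over $\{\varphi=0\}$. This is (1) with $Q=1$.

*Step 4: $u$ is not a.e. constant.* Suppose $u=c$ a.e., and apply $(*)$ to $f\equiv c$. We get a function $v$ with $\|g_v\|\le\varepsilon$ that equals $c$ on $K$, $0$ on $F_n$ and $1$ on $G_n$, for some $n$. One of $|c|$ and $|1-c|$ is at least $\frac12$, so (2) gives
$$\min\{\operatorname{Mod}(K,F_n),\operatorname{Mod}(K,G_n)\}\le(2\varepsilon)^p .$$
By hyperbolicity, the left side has a positive lower bound independent of $n$. This is a contradiction for small $\varepsilon$.

The continuous representative of $u$ given by (R) is the required function. ∎

This proof works with any bounded set in place of $K$. So the two sequences may be hyperbolic with respect to different base points.

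## 6. Theorem B and the inclusions in Theorem A

**Proof of Theorem B.** The implication (a)⇒(b) is trivial, and (c)⇒(a) is Proposition 3.

For (b)⇒(c), let $u$ be as in (b) and choose $\inf u<s<t<\sup u$. By Proposition 2, applied to $-u$ and to $u$, the disjoint sequences
$$F_n=\{u\le s\}\setminus B_n,\qquad G_n=\{u\ge t\}\setminus B_n$$
are hyperbolic. By (2), $\operatorname{Mod}(F_1,G_1)\le(t-s)^{-p}\|g_u\|^p<\infty$.

Now let $\{F_n\}$ and $\{G_n\}$ be chains of two distinct hyperbolic ends. After interchanging them if necessary, some $F_k$ contains no $G_n$. Say $F_k$ is a component of $X\setminus B(z,R)$. Take $n\ge k$ so large that $F_n$ and $G_n$ miss $B'=B(z,R+1)$. The connected sets $F_n$ and $G_n$ lie in different components of $X\setminus B(z,R)$. Every curve joining them therefore enters $B(z,R)$, so $\chi_{B'}$ is admissible for $(F_n,G_n)$. Hence the tails of the two chains satisfy (c).

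A space with a hyperbolic sequence $\{F_n\}$ is hyperbolic, because each set $X\setminus B_r$ contains some $F_n$. Thus (c) implies that $X$ is hyperbolic.

Finally,

$$
\text{every quasiharmonic function in }N+\mathbb R\text{ is constant.} \tag{4}
$$

Indeed, if $u-c\in N$, then (1) with $\varphi=c-u$ gives $g_u=0$ a.e., and (P) applies. So (b) implies $D\ne N+\mathbb R$. ∎

**The inclusions in Theorem A.** By definition, both $O_{HD}$ and $O_{QBD}$ contain $O_{QD}$ and are contained in $O_{HBD}$. The equivalence (a)⇔(b) says that $O_{QD}=O_{HBD}$. Hence all four classes coincide.

If $u$ is a nonconstant positive quasiharmonic function, then Proposition 2 applied to $-u$ gives a hyperbolic sequence. So $X$ is hyperbolic, which proves $O_{\rm par}\subset O_{QP}$.

The remaining inclusions follow from the definitions, since a bounded function becomes positive after adding a constant.

## 7. Strictness

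Each example is a half-line, line or plane with the Euclidean metric and a positive continuous weight $\omega$. The measure is locally comparable to Lebesgue measure, so the standing hypotheses hold. Functions in $N_{\rm loc}$ belong to $W^{1,p}_{\rm loc}$ and satisfy $g_u=|\nabla u|$. In dimension one, $N_{\rm loc}$ consists exactly of the locally absolutely continuous functions with $u'\in L^p_{\rm loc}$. See [2, Appendix A].

On $\mathbb R^n$, a $C^1$ function $u$ is $p$-harmonic if $\omega|\nabla u|^{p-2}\nabla u$ is a constant vector $\xi$. Indeed, for compactly supported $\varphi\in N$, convexity gives
$$\int\big(|\nabla(u+\varphi)|^p-|\nabla u|^p\big)\,\omega\,dx\ge p\int\xi\cdot\nabla\varphi\,dx=0 .$$
For general $\varphi\in N$, apply this to $(1-\psi)\varphi$, with $\psi$ as in Section 5. It yields
$$\|g_u\|_{\{\varphi\ne0\}}\le\|g_{u+\varphi}\|_{\{\varphi\ne0\}}+\|g_{\psi\varphi}\|,$$
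and the last term tends to $0$ as $R\to\infty$.

**Example 1.** *The half-line $[0,\infty)$ with $d\mu=e^x\,dx$ belongs to $O_{QP}\setminus O_{\rm par}$.*

If $u$ is quasiharmonic, testing (1) with $\varphi=(u(b)-u)\chi_{[0,b]}$ gives $\int_0^b|u'|^p\,d\mu=0$ for every $b>0$. So $u$ is constant.

If $\rho$ is admissible for $(K,X\setminus B_n)$, Hölder's inequality gives
$$1\le\int_0^\infty\rho\,dx\le\|\rho\|\Big(\int_0^\infty e^{-x/(p-1)}\,dx\Big)^{1-1/p}.$$
The last factor is finite and independent of $n$, so $X$ is hyperbolic.

**Example 2.** *The line $\mathbb R$ with $d\mu=e^x\,dx$ belongs to $O_{QB}\setminus O_{HP}$.*

The function $e^{-x/(p-1)}$ is positive, nonconstant and $p$-harmonic.

Let $u$ be quasiharmonic with $|u|\le M$, and let $a+1<b$. On $[a,b]$, compare $u$ with the function that passes linearly from $u(a)$ to $u(b)$ on $[a,a+1]$ and then stays constant. By (1),
$$\int_a^b|u'|^p\,d\mu\le Q(2M)^pe^{a+1}.$$
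Letting $a\to-\infty$, with $b$ arbitrary, shows that $u$ is constant.

**Example 3.** *The plane $\mathbb R^2$ with $d\mu=e^{|x|}\,dx\,dy$ belongs to $O_{QD}\setminus O_{HB}$.*

The function $(x,y)\mapsto\int_0^xe^{-|t|/(p-1)}\,dt$ is bounded, nonconstant and $p$-harmonic. By (4), it remains to show that every continuous $u\in D$ belongs to $N+\mathbb R$.

Let $H_\pm=\{\pm x>0\}$ and $u_t(x,y)=u(x+t,y)$. For $0\le s\le t$,
$$\|\nabla u_t\|_{H_+}\le e^{-t/p}\|g_u\|,\qquad \|u_t-u_s\|_{H_+}\le\|g_u\|\int_s^te^{-r/p}\,dr .$$
The first estimate is a change of variables. The second follows from the first by integrating along horizontal lines and using Minkowski's inequality.

By the second estimate, $u_t-u$ converges in $L^p(H_+,\mu)$ as $t\to\infty$. By the first, the resulting local limit of $u_t$ has zero distributional gradient, so it is a constant $c_+$. Hence $u-c_+\in L^p(H_+,\mu)$. By symmetry, $u-c_-\in L^p(H_-,\mu)$ for some constant $c_-$.

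The weight is at least $1$, so $\partial_xu\in L^p(\mathbb R^2,dx\,dy)$. On the strip $S=(0,1)\times\mathbb R$, each of the three terms in
$$c_+-c_-=\big(c_+-u(x,y)\big)+\int_0^1\partial_xu(x-r,y)\,dr+\big(u(x-1,y)-c_-\big)$$
therefore belongs to $L^p(S,dx\,dy)$. This identity holds a.e., and $S$ has infinite area, so $c_+=c_-$. Thus $u-c_+\in N$.

**End of the proof of Theorem A.** Example 1 shows that $O_{\rm par}\ne O_{QP}$. Example 2 shows that $O_{QB}\setminus O_{HP}\ne\varnothing$, and hence that $O_{QP}\ne O_{QB}$ and $O_{HP}\ne O_{HB}$. Example 3 shows that $O_{HB}\ne O_{HBD}$ and $O_{QB}\ne O_{QBD}$. ∎
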